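\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}

\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\se}{\preccurlyeq}
\newcommand{\op}{\mathrm{op}}

\title{On the converse to the Ioana--Tan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ioana and Tan proved that every bimodule over an existentially closed II$_1$ factor is weakly contained in the trivial bimodule. This gave the first nonamenable factors with that property. We show that the converse fails: every separable II$_1$ factor embeds into a McDuff factor that has the property but is not even elementarily equivalent to an existentially closed factor. The obstruction is a failure of inner asymptotic commutativity. We use the same obstruction to answer two questions of Atkinson, Goldbring and Kunnawalkam Elayavalli about infinite tensor products.
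\end{abstract}

\maketitle

\section{Introduction}

Throughout, tracial von Neumann algebras other than ultrapowers have separable predual, and bimodules are normal Hilbert bimodules. We write $\cR$ for the hyperfinite II$_1$ factor and fix a free ultrafilter $\cU$ on $\mathbb N$. An $M$-bimodule $H$ gives a representation $\pi_H$ of $M\odot M^{\op}$. We call $M$ \textbf{bimodule universal} if every $M$-bimodule $H$ is weakly contained in $L^2(M)$, that is, if $\|\pi_H(T)\|\le\|\pi_{L^2(M)}(T)\|$ for all $T\in M\odot M^{\op}$.

By \cite{IT}, a II$_1$ factor is bimodule universal exactly when each of its normal completely positive maps is a pointwise $\|\cdot\|_2$-limit of maps $x\mapsto\sum_i a_i^*xa_i$. The classical example is $\cR$. The first nonamenable examples were found by Ioana and Tan \cite{IT}, who proved that every existentially closed factor is bimodule universal. Here a II$_1$ factor $E$ is \textbf{existentially closed (e.c.)} if, for each II$_1$ factor $Q\supseteq E$, the diagonal embedding of $E$ into $E^{\cU}$ extends to $Q$. Their theorem raises the following question.

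\begin{question}\label{converse}
Is every nonamenable bimodule universal II$_1$ factor existentially closed?
\end{question}

We know of no examples in the literature besides $\cR$ and the e.c.\ factors. In Section 2 we show that there are many others.

\begin{theorem}
Every II$_1$ factor embeds into a bimodule universal McDuff II$_1$ factor that is elementarily equivalent neither to $\cR$ nor to any e.c.\ factor.
\end{theorem}

Two factors are \textbf{elementarily equivalent} if they have isomorphic ultrapowers along some ultrafilters. An e.c.\ factor is McDuff, and it is locally universal in the sense that all II$_1$ factors embed into its ultrapower \cite{GHS}. If we apply the theorem to a locally universal factor, we see that Question \ref{converse} still has a negative answer when these two hypotheses are added. Since no separable II$_1$ factor contains all the others \cite{OzU}, the theorem also gives uncountably many nonisomorphic counterexamples.

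Like Ioana and Tan, we realize bimodules inside Shlyakhtenko's operator-valued semicircular systems \cite{Sh}. Our point is that extensions of this one kind are enough to produce a bimodule universal factor, and that they create no new property (T) subfactors. The second assertion follows from Popa's malleability argument, in the form developed for amalgamated free products in \cite{IPP} and for semicircular systems in \cite{KV}. In an e.c.\ factor, by contrast, a property (T) subfactor can be conjugated so that it almost commutes with itself, and this produces a copy of its tensor square.

Whether such a conjugation is possible is also the issue in a question of Atkinson, Goldbring and Kunnawalkam Elayavalli \cite[Question 6.4.1]{AGK}. In Section 3 we answer the parts of that question that concern infinite tensor products. In particular, an infinite tensor product of nonamenable II$_1$ factors is never of the form $P\vt\cR$ with $P$ not McDuff.

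\section{The main theorem}

We begin with the intertwining techniques that we need.

\begin{defn}
Let $K$ be a II$_1$ factor and $N$ a tracial von Neumann algebra. We say that $K$ \textbf{stably embeds} into $N$, and write $K\se N$, if for some $n$ there is a nonzero normal $*$-homomorphism $K\to M_n(N)$, not necessarily unital.
\end{defn}

A II$_1$ factor $K$ has \textbf{property (T)} if there are a finite $F\subseteq K$ and $\delta>0$ with the following property: any $K$-bimodule containing a unit vector $\xi$ with $\|x\xi-\xi x\|<\delta$ for all $x\in F$ contains a nonzero $K$-central vector \cite{CJ}.

Let $B\subseteq A$ be tracial von Neumann algebras and let $K\subseteq pAp$ be a II$_1$ factor with unit $p$. We write $K\prec_A B$ if $pL^2(\langle A,e_B\rangle)p$ contains a nonzero $K$-central vector, where $\langle A,e_B\rangle$ is the basic construction.

\begin{fact}[{\cite[Theorem 2.1]{Po}}]\label{popa}
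If $K\prec_A B$, then $K\se B$.
\end{fact}

\begin{fact}[{\cite[Theorem 1.1]{IPP}}]\label{ipp}
Let $A=A_1*_BA_2$, and suppose that $K\subseteq pA_1p$ and $K\nprec_{A_1}B$. Then $K'\cap pAp\subseteq A_1$, and the only $v\in pA$ with $Kv\subseteq vA_2$ is $v=0$.
\end{fact}

A vector $\xi$ in an $N$-bimodule is \textbf{subtracial} if $\|x\xi\|\le\|x\|_2$ and $\|\xi x\|\le\|x\|_2$ for all $x\in N$. Scalar multiples of subtracial vectors are called \textbf{bounded}. They form a dense subspace of any bimodule. A \textbf{symmetric} $N$-bimodule is an $N$-bimodule $H$ with an antiunitary involution $J$ satisfying $J(x\xi y)=y^*J(\xi)x^*$. On the Fock space
\[
L^2(N)\oplus\bigoplus_{k\ge1}H^{\otimes_Nk}
\]
put $W(\xi)=\ell(\xi)+\ell(J\xi)^*$, where $\xi$ is bounded and $\ell(\xi)$ is the left creation operator. Let $\Gamma(N,H)$ be the von Neumann algebra generated by $N$ and the operators $W(\xi)$. The following is due to Shlyakhtenko \cite{Sh}; see also \cite[Section 3]{KV}.

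\begin{fact}\label{semi}
The vacuum state is a faithful normal trace on $\Gamma(N,H)$ that extends the trace of $N$. It identifies $L^2(\Gamma(N,H))$ with the Fock space as an $N$-bimodule. Moreover:
\begin{enumerate}
\item The element $W(\xi)$ corresponds to the vector $\xi$, and $\|W(\xi)\|\le2$ when $\xi$ is subtracial.
\item $\Gamma(N,H\oplus H)=\Gamma(N,H\oplus0)*_N\Gamma(N,0\oplus H)$.
\item Each $N$-bimodular unitary $U$ of $H$ that commutes with $J$ induces a trace-preserving automorphism fixing $N$ and sending $W(\xi)$ to $W(U\xi)$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{step}
Suppose that $K$ has property (T) and $K\se\Gamma(N,H)$. Then $K\se N$.
\end{lemma}

\begin{proof}
Choose $n$ so that $K\subseteq pA_1p$, where $A_1=M_n(\Gamma(N,H\oplus0))$. Put $A_2=M_n(\Gamma(N,0\oplus H))$ and $B=M_n(N)$. Then
\[
A:=M_n(\Gamma(N,H\oplus H))=A_1*_BA_2.
\]
Let $\alpha_t$ be the automorphism of $A$ induced by the rotation of $H\oplus H$ through the angle $t$, and let $\beta$ be the one induced by $(\xi,\eta)\mapsto(\xi,-\eta)$. Then $\|\alpha_t(x)-x\|_2\to0$ as $t\to0$ for each $x\in A$, and $\alpha_{\pi/2}(A_1)=A_2$. Also, $\beta$ fixes $A_1$ pointwise and $\beta\alpha_t=\alpha_{-t}\beta$.

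By Fact \ref{popa}, it is enough to derive a contradiction from $K\nprec_{A_1}B$. Call $t$ \emph{good} if there is a nonzero partial isometry $v\in pA\alpha_t(p)$ with $xv=v\alpha_t(x)$ for all $x\in K$.

We first check that all small $t$ are good. Make $pL^2(A)\alpha_t(p)$ into a $K$-bimodule, with the right action twisted by $\alpha_t$. The vector $\xi_t=p\alpha_t(p)$ satisfies
\[
\|x\xi_t-\xi_t\alpha_t(x)\|_2\le\|x-\alpha_t(x)\|_2\qquad(x\in K),
\]
and $\|\xi_t\|_2\to\|p\|_2$ as $t\to0$. For small $t$, property (T) gives a nonzero central vector. Its polar part shows that $t$ is good.

Now suppose that $v$ witnesses that $t$ is good. By Fact \ref{ipp}, the projection $vv^*\in K'\cap pAp$ lies in $A_1$, so it is fixed by $\beta$. Put $w=\alpha_t(\beta(v)^*v)\in pA\alpha_{2t}(p)$. Then $ww^*=\alpha_t\beta(v^*v)$ is a nonzero projection. For $x\in K$ we have $\alpha_{-t}(x)\beta(v)^*=\beta(v)^*x$, and so
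\[
xw=\alpha_t(\beta(v)^*xv)=w\alpha_{2t}(x).
\]
Thus $2t$ is good.

It follows that $\pi/2$ is good. A witness $v$ satisfies $Kv\subseteq vA_2$, which contradicts Fact \ref{ipp}.
\end{proof}

\begin{lemma}\label{limit}
Suppose that $M$ is generated by an increasing sequence of von Neumann subalgebras $N_k$, that $K$ has property (T), and that $K\se M$. Then $K\se N_k$ for some $k$.
\end{lemma}

\begin{proof}
Say $K\subseteq pAp$ with $A=M_n(M)$. Let $E_k$ and $e_k$ be the conditional expectation and the Jones projection for $M_n(N_k)\subseteq A$. In $L^2(\langle A,e_k\rangle)$, the vector $\xi_k=pe_kp$ has norm $\|E_k(p)\|_2$, which tends to $\|p\|_2$. For $x\in K$,
\[
\|x\xi_k-\xi_kx\|^2\le\|xe_k-e_kx\|^2=2\|x-E_k(x)\|_2^2\to0.
\]
Hence $K\prec_AM_n(N_k)$ for large $k$, and Fact \ref{popa} applies.
\end{proof}

We can now build the factors.

\begin{thm}\label{hull}
Every tracial von Neumann algebra $N$ embeds into a bimodule universal McDuff II$_1$ factor $M$ such that, for every property (T) factor $K$, we have $K\se M$ if and only if $K\se N$.
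\end{thm}

\begin{proof}
A subtracial vector $\xi$ in an $N$-bimodule defines a bilinear form $\varphi_\xi(x,y)=\langle x\xi y,\xi\rangle$ on $N\times N$, with $|\varphi_\xi(x,y)|\le\|x\|_2\|y\|_2$. Because of this bound, the set of all such forms is separable and metrizable in the topology of pointwise convergence. Choose separable $N$-bimodules $H_j$ and subtracial vectors $\xi_j\in H_j$, for $j\ge0$, such that the forms $\varphi_{\xi_j}$ are dense and $(H_0,\xi_0)=(L^2(N),1)$. Let $H=\bigoplus_j(H_j\oplus\overline{H_j})$, with $J$ exchanging each $H_j$ and its conjugate, and put $N^+=\Gamma(N,H)$.

Set $N_0=N$ and $N_{k+1}=N_k^+$, and let $M$ be the tracial inductive limit. The assertion about property (T) factors follows from Lemmas \ref{limit} and \ref{step}.

We next show that $M$ is bimodule universal. Let $\xi$ be a subtracial vector in an $M$-bimodule $L$. Fix a sequence $(d_i)$ in $\bigcup_kN_k$ that is $\|\cdot\|_2$-dense in $M$. Given $m$, take $k$ with $d_1,\dots,d_m\in N_k$ and regard $L$ as an $N_k$-bimodule. By the construction of $N_k^+$ and Fact \ref{semi}(1), there is $\eta_m\in N_{k+1}$ with $\|\eta_m\|\le2$ and
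\[
|\langle d_i\eta_md_j,\eta_m\rangle-\langle d_i\xi d_j,\xi\rangle|<1/m\qquad(i,j\le m).
\]
The operator norm bound gives $|\langle x\eta_my,\eta_m\rangle|\le4\|x\|_2\|y\|_2$ for all $x,y\in M$. Therefore $\langle x\eta_my,\eta_m\rangle\to\langle x\xi y,\xi\rangle$ for all $x,y\in M$. In particular $\|\eta_m\|_2\to\|\xi\|$, and for $T\in M\odot M^{\op}$ we get
\[
\|\pi_L(T)\xi\|=\lim_m\|\pi_{L^2(M)}(T)\eta_m\|_2\le\|\pi_{L^2(M)}(T)\|\,\|\xi\|.
\]
As bounded vectors are dense, $L$ is weakly contained in $L^2(M)$.

If $z$ is central in $M$, then $z\otimes1-1\otimes z^{\op}$ vanishes on $L^2(M)$. It therefore vanishes on $L^2(M)\otimes L^2(M)$, which forces $z$ to be a scalar. So $M$ is a factor.

Finally, let $c_k\in N_{k+1}$ be the element $W(\xi_0)$ added at stage $k$. It commutes with $N_k$ and has norm at most $2$. The commutator $[c_k,c_k^*]$ corresponds to the vector $\xi_0\otimes J\xi_0-J\xi_0\otimes\xi_0$, whose norm is $\sqrt2$. Thus $M'\cap M^{\cU}$ is not abelian, and $M$ is a McDuff II$_1$ factor by \cite{McD}.
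\end{proof}

No property (T) factor stably embeds into $L(\mathbb F_2)$ \cite{CJ}. Taking $N=L(\mathbb F_2)$, we obtain the following.

\begin{cor}
There is a nonamenable bimodule universal II$_1$ factor that contains no II$_1$ subfactor with property (T).
\end{cor}

The following quantities will separate our factors from the e.c.\ ones.

\begin{defn}
For a II$_1$ factor $M$ and $m\ge1$, put
\[
\sigma_m(M)=\sup_{x_1,\dots,x_m\in U(M)}\ \inf_{w\in U(M)}\ \max_{i,j\le m}\|[wx_iw^*,x_j]\|_2 .
\]
We say that $M$ is \textbf{inner asymptotically commutative} if $\sigma_m(M)=0$ for all $m$.
\end{defn}

\begin{lemma}\label{eciac}
A factor that is elementarily equivalent to $\cR$ or to an e.c.\ factor is inner asymptotically commutative.
\end{lemma}

\begin{proof}
Unitaries in an ultrapower lift to families of unitaries, so $\sigma_m$ does not change when we pass to an ultrapower. It therefore suffices to treat $\cR$ and the e.c.\ factors.

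In $\cR$, every finite set lies close to a matrix subfactor, and that subfactor can be conjugated into its own commutant.

Suppose that $E$ is e.c. Consider the extension $E\otimes1\subseteq(E\vt E)\rtimes\mathbb Z/2$ given by the flip. The unitary implementing the flip is sent to some $w\in E^{\cU}$ such that $wEw^*$ commutes with $E$. Lifting $w$ gives $\sigma_m(E)=0$.
\end{proof}

For the rest of this section, fix a torsion-free nonelementary hyperbolic group $\Lambda$ with property (T) and $H^2(\Lambda,\mathbb R)\ne0$. A random group of density strictly between $1/3$ and $1/2$ will do. Such a group has property (T) \cite{KK}, and it is infinite, torsion-free and hyperbolic with an aspherical presentation \cite{Ol}. The presentation has more relators than generators, so the second Betti number is positive. By property (T), there are a finite set $S\subseteq\Lambda$ containing $e$ and a constant $C$ such that
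\begin{equation}\label{kazhdan}
\sup_{g\in\Lambda}\|\rho(g)\xi-\xi\|\le C\max_{s\in S}\|\rho(s)\xi-\xi\|
\end{equation}
for every unitary representation $\rho$ of $\Lambda$ and every vector $\xi$.

Given a normalized $2$-cocycle $c:\Lambda\times\Lambda\to\mathbb T$, let $K_c$ be the twisted group von Neumann algebra. It is generated by unitaries $v_g$ with $v_gv_h=c(g,h)v_{gh}$ and $\tau(v_g)=0$ for $g\ne e$. Since $\Lambda$ is ICC, $K_c$ is a II$_1$ factor. Conjugation by the $v_g$ defines a genuine representation of $\Lambda$ on any $K_c$-bimodule, so $K_c$ has property (T). The same argument with $\Lambda\times\Lambda$ shows that $K_c\vt K_c$ has property (T).

\begin{lemma}\label{square}
If $M$ is inner asymptotically commutative and contains $K=K_c$ as a subfactor, then $K\vt K\se M$.
\end{lemma}

\begin{proof}
Choose $w\in U(M)$ with $\|[wv_sw^*,v_{s'}]\|_2\le1/(2C^2)$ for all $s,s'\in S$, and write $u_g=wv_gw^*$. Apply \eqref{kazhdan} first to conjugation by the $v_h$ and then to conjugation by the $u_g$. This gives $\|[u_g,v_h]\|_2\le1/2$ for all $g,h\in\Lambda$.

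Let $B=K'\cap M$. Since $E_B(u_g)$ lies in the closed convex hull of the elements $v_hu_gv_h^*$, we have $\|u_g-E_B(u_g)\|_2\le1/2$. Hence, in $L^2(\langle M,e_B\rangle)$,
\[
\langle u_ge_Bu_g^*,e_B\rangle=\|E_B(u_g)\|_2^2\ge3/4\qquad(g\in\Lambda).
\]
The vector of least norm in the closed convex hull of the $u_ge_Bu_g^*$ is thus nonzero, and it is $wKw^*$-central. By Fact \ref{popa}, $K\se B$. As $K$ is a factor, $K$ and $B$ generate a copy of $K\vt B$ in $M$. So $K\vt K\se M$.
\end{proof}

We now look for a cocycle for which this conclusion is impossible. We need Ozawa's semisolidity theorem.

\begin{fact}[{\cite[Section 4]{OzK}}]\label{semisolid}
Let a hyperbolic group $\Lambda$ act on a probability space $X$, preserving the measure. Then every II$_1$ subfactor of $L^\infty(X)\rtimes\Lambda$ has amenable relative commutant.
\end{fact}

\begin{lemma}\label{noself}
For every $c$, the factor $K_c\vt K_c$ does not stably embed into $K_c$.
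\end{lemma}

\begin{proof}
For $f\in\mathbb T^\Lambda$, define $g\cdot f$ by $(g\cdot f)(gh)=c(g,h)f(h)$. The cocycle identity gives $g\cdot(g'\cdot f)=c(g,g')\,(gg')\cdot f$. We thus obtain an affine, hence Haar measure preserving, action of $\Lambda$ on $X=\mathbb T^\Lambda/\mathbb T$. Represent each point of $X$ by the $f$ with $f(e)=1$, and put $b_g(f)=(g\cdot f)(e)$. Then
\[
(b_g\circ g')\,b_{g'}=c(g,g')\,b_{gg'}.
\]
So, if $\lambda_g$ are the canonical unitaries of $L^\infty(X)\rtimes\Lambda$, the assignment $v_g\mapsto\lambda_gb_g$ embeds $K_c$ into this crossed product.

If $K_c\vt K_c\se K_c$, then after amplifying we get a unital embedding of $K_c^t\vt K_c$ into $K_c$ for some $t>0$. Since $K_c$ is not amenable, this contradicts Fact \ref{semisolid}.
\end{proof}

The next lemma is the separability argument of Ozawa \cite{OzU} and of Nicoara, Popa and Sasyk \cite{NPS}.

\begin{lemma}\label{avoid}
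For every tracial von Neumann algebra $N$, there is a cocycle $c$ such that $K_c$ does not stably embed into $N$.
\end{lemma}

\begin{proof}
Fix a normalized real $2$-cocycle $\omega$ with nonzero class, and put $c_\theta=e^{2\pi i\theta\omega}$ for $\theta\in\mathbb R$. If $c_\theta^k$ is a coboundary, then $k\theta[\omega]$ lies in the countable image of $H^2(\Lambda,\mathbb Z)$ in $H^2(\Lambda,\mathbb R)$. So the set $D$ of those $\theta$ for which this happens for some $k\ge1$ is a countable subgroup of $\mathbb R$.

Suppose that for every $\theta$ there is a nonzero normal $*$-homomorphism $\pi_\theta:K_{c_\theta}\to M_{n_\theta}(N)$, and put $p_\theta=\pi_\theta(1)$. There are $n$, $r>0$ and an uncountable set $\Theta\subseteq\mathbb R$, whose elements are distinct modulo $D$, such that $n_\theta=n$ and $\|p_\theta\|_2\ge r$ for $\theta\in\Theta$. Given $\varepsilon>0$, separability of $L^2(M_n(N))$ yields distinct $\theta,\theta'\in\Theta$ with $\|\pi_\theta(v_s)-\pi_{\theta'}(v_s)\|_2<\varepsilon$ for all $s\in S$. The formula
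\[
\rho(g)\xi=\pi_\theta(v_g)\,\xi\,\pi_{\theta'}(v_g)^*
\]
defines a projective representation on $p_\theta L^2(M_n(N))p_{\theta'}$ with cocycle $c_{\theta-\theta'}$. The vector $\xi=p_\theta p_{\theta'}$ has norm at least $r-\varepsilon$, and $\|\rho(s)\xi-\xi\|_2<\varepsilon$ for $s\in S$.

If $\varepsilon$ is small enough, the genuine representation $\rho\otimes\bar\rho$ therefore has a nonzero invariant vector. Then $\rho$ has an invariant subspace of some finite dimension $k\ge1$. Taking determinants on this subspace shows that $c_{\theta-\theta'}^k$ is a coboundary. Hence $\theta-\theta'\in D$, a contradiction.
\end{proof}

We arrive at the result stated in the introduction.

\begin{thm}\label{main}
Every II$_1$ factor $N$ embeds into a bimodule universal McDuff II$_1$ factor $M$ that is not inner asymptotically commutative. In particular, $M$ is elementarily equivalent neither to $\cR$ nor to any e.c.\ factor.
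\end{thm}

\begin{proof}
Take $K=K_c$ as in Lemma \ref{avoid}, and let $M$ be obtained by applying Theorem \ref{hull} to $N\oplus K$. Being McDuff, $M$ is isomorphic to each of its nonzero corners. So both $N$ and $K$ embed unitally into $M$.

Suppose that $M$ is inner asymptotically commutative. Then $K\vt K\se M$ by Lemma \ref{square}. Since $K\vt K$ has property (T), it stably embeds into $N\oplus K$, and hence into $N$ or into $K$. The first alternative contradicts the choice of $K$, and the second contradicts Lemma \ref{noself}.

The last assertion follows from Lemma \ref{eciac}.
\end{proof}

\begin{rmk}
The construction gives no control over embeddability into $\cR^{\cU}$. We do not know whether a nonamenable bimodule universal factor can embed into $\cR^{\cU}$, or whether one can fail property Gamma.
\end{rmk}

\section{The case of infinite tensor products}

The following two questions are part of \cite[Question 6.4.1]{AGK}.

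\begin{question}\label{agk}
\begin{enumerate}
\item Can an infinite tensor product of II$_1$ factors be written as $P\vt\cR$, where $P$ has property Gamma but is not McDuff?
\item Can an infinite tensor product of non-Gamma II$_1$ factors be inner asymptotically commutative?
\end{enumerate}
\end{question}

In (1) one must exclude products in which almost all terms are hyperfinite, such as $P\vt\cR\vt\cR\vt\cdots$. With that proviso, both answers are negative. For earlier work on decompositions of the form $P\vt\cR$, based on the spectral gap of non-Gamma factors, see \cite{HMV}. Our answer to (1) assumes nothing about the terms beyond nonamenability.

\begin{fact}[\cite{Co,Ha}]\label{amen}
For operators $y_i$ and $z_i$, and with minimal tensor norms,
\[
\Big\|\sum_iy_i\otimes z_i\Big\|^2\le\Big\|\sum_iy_i\otimes\bar y_i\Big\|\,\Big\|\sum_iz_i\otimes\bar z_i\Big\|.
\]
A II$_1$ factor $B$ is amenable if and only if $\|\sum_{i\le d}y_i\otimes\bar y_i\|=d$ for all $d$ and all $y_1,\dots,y_d\in U(B)$.
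\end{fact}

\begin{lemma}\label{coarse}
Let $B$ and $Q$ be II$_1$ factors, let $y_1,\dots,y_d\in U(B)$, and let $w\in U(B\vt Q)$. Then
\[
\sum_i\|E_Q(wy_iw^*)\|_2^2\le\sqrt d\,\Big\|\sum_iy_i\otimes\bar y_i\Big\|^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $z_i=E_Q(wy_iw^*)$, a contraction. The left side equals $\langle\sum_iz_i^*wy_i,w\rangle$. Right multiplication by $y_i$ and left multiplication by $z_i^*$ act on different legs of $L^2(B)\otimes L^2(Q)$. So the inequality in Fact \ref{amen} applies.
\end{proof}

This already settles Question \ref{agk}(2).

\begin{cor}
If $B$ and $Q$ are II$_1$ factors and $B$ is non-Gamma, then $B\vt Q$ is not inner asymptotically commutative.
\end{cor}

\begin{proof}
By Connes' spectral gap theorem \cite[Theorem 2.1]{Co}, there are $y_1,\dots,y_d\in U(B)$ and $\kappa>0$ such that $\|x-E_Q(x)\|_2\le\kappa\max_j\|[x,y_j]\|_2$ for all $x\in B\vt Q$. Since $B$ is nonamenable, we may enlarge the tuple so that $\|\sum_iy_i\otimes\bar y_i\|<d$. If $\sigma_d(B\vt Q)=0$, then the left side in Lemma \ref{coarse} can be made arbitrarily close to $d$, which is impossible.
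\end{proof}

For $x\in P\vt\cR$, write $x^{12}$ and $x^{13}$ for its copies on the indicated legs of $P\vt\cR\vt\cR$.

\begin{lemma}\label{slices}
Let $P$ be a II$_1$ factor that is not McDuff. Suppose that $(x_n)$ and $(y_n)$ are sequences of contractions in $P\vt\cR$ that asymptotically commute with every element of $P$. Then $\|[x_n^{12},y_n^{13}]\|_2\to0$.
\end{lemma}

\begin{proof}
We may assume that $x_n$ and $y_n$ are self-adjoint and lie in $P\otimes M_{k_n}(\mathbb C)$. Dropping the index $n$, write $x=\sum_ip_i\otimes e_i$ and $y=\sum_iq_i\otimes e_i$, where $(e_i)$ is a self-adjoint orthonormal basis of the matrix algebra for its normalized trace. The $p_i$ and $q_i$ are self-adjoint, with $\sum_ip_i^2\le1$ and $\sum_iq_i^2\le1$.

Put $X=\sum_i\epsilon_ip_i$ and $Y=\sum_i\epsilon_i'q_i$, where $\epsilon_i,\epsilon_i'$ are independent random signs on a probability space $\Omega$. Computing norms in $L^\infty(\Omega)\vt P$, we have
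\[
\|[X,Y]\|_2^2=\sum_{i,j}\|[p_i,q_j]\|_2^2=\|[x^{12},y^{13}]\|_2^2 .
\]
Likewise $\|[X,a]\|_2=\|[x,a]\|_2$ and $\|[Y,a]\|_2=\|[y,a]\|_2$ for $a\in P$. By the noncommutative Khintchine inequality \cite{PX}, $\|X\|_8$ and $\|Y\|_8$ are bounded by an absolute constant.

Fix $T\ge1$ and let $f(t)=\max(-T,\min(t,T))$. Then $\|X-f(X)\|_4\le\|X\|_8^2/T$, and similarly for $Y$. H\"older's inequality gives
\[
\|[X,Y]-[f(X),f(Y)]\|_2\le C_0/T
\]
with $C_0$ absolute. As $f$ is $1$-Lipschitz, $\|[f(X),a]\|_2\le\|[X,a]\|_2$ for $a\in P$. This tends to $0$ as $n\to\infty$, and the same holds for $Y$.

Let $\delta>0$. Since $P$ is not McDuff, its bounded central sequences asymptotically commute \cite{McD}. So there are a finite $F\subseteq P$ and $\varepsilon>0$ with the following property: if $b,b'\in P$ have norm at most $T$ and commute with $F$ up to $\varepsilon$ in $\|\cdot\|_2$, then $\|[b,b']\|_2\le\delta$. By Markov's inequality, this applies to the values of $f(X)$ and $f(Y)$ with probability tending to $1$. Hence $\limsup_n\|[X,Y]\|_2\le\delta+C_0/T$. Now let $\delta\to0$ and then $T\to\infty$.
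\end{proof}

\begin{thm}
Suppose that $M_1,M_2,\dots$ are II$_1$ factors and that $\overline{\bigotimes}_kM_k\cong P\vt\cR$, where $P$ is a II$_1$ factor that is not McDuff. Then all but finitely many $M_k$ are hyperfinite.
\end{thm}

\begin{proof}
Identify the two algebras and let $B_k=\overline{\bigotimes}_{j>k}M_j$. Any sequence of unitaries $x_k\in B_k$ is central. By Lemma \ref{slices}, there is thus a $k$ such that $B=B_k$ satisfies
\[
\|[x^{12},y^{13}]\|_2\le1/2\qquad\text{for all }x,y\in U(B).
\]
Write $P\vt\cR\vt\cR=B^{12}\vt Q$, where $Q$ is the relative commutant of $B^{12}$. Averaging over $x$ gives $\|y^{13}-E_Q(y^{13})\|_2\le1/2$. So $\|E_Q(y^{13})\|_2^2\ge3/4$ for all $y\in U(B)$.

The flip of $\cR\vt\cR$ is approximately inner, so there are unitaries $w_n$ with $\|w_ny^{12}w_n^*-y^{13}\|_2\to0$ for all $y\in B$. Lemma \ref{coarse} now gives
\[
\Big\|\sum_{i\le d}y_i\otimes\bar y_i\Big\|\ge\frac9{16}\,d
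\]
for every $d$ and all $y_1,\dots,y_d\in U(B)$. Apply this to the $d^r$ products of length $r$ of the $y_i$, take $r$-th roots, and let $r\to\infty$. This shows that the norm equals $d$. By Fact \ref{amen}, $B$ is amenable. Hence $M_j$ is hyperfinite for all $j>k$ \cite{Co}.
\end{proof}

\begin{rmk}
Question 6.4.1 of \cite{AGK} also asks whether an arbitrary asymptotically commutative factor can have the form $P\vt\cR$, where $P$ has property Gamma and is not McDuff. We do not settle this part. The proof above needs an entire tensor factor to be almost central, and asymptotic commutativity only controls finite sets.
\end{rmk}

\end{document}
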